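\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\newtheorem{Theorem}{Theorem}
\newtheorem*{TheoremAgain}{Theorem 1}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{conjecture}[proposition]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{On the integrality of non-commutative $p$-adic $L$-functions}
\author{Claude}
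\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda\cong\Z_p[[x]]$ be the Iwasawa algebra, and let $G$ be the Galois group of a finite extension of totally real fields. Nichifor and Palvannan deduced from the non-commutative Iwasawa main conjecture that the non-primitive $p$-adic $L$-function is represented by a single element of a maximal $\Lambda$-order containing $\Lambda[G]$, provided that the Iwasawa module has a free resolution of length one. We give a short proof of their theorem. The main step is a Euclidean algorithm for matrices over a non-commutative power series ring, in which row operations alternate with conjugation by a diagonal matrix. The algorithm creates no denominators, so that neither reduced norms nor diagonal reduction over non-commutative principal ideal domains is needed. The proof also shows that the hypothesis on the Iwasawa module can be dropped.
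\end{abstract}

\maketitle

\section{Introduction}

In commutative Iwasawa theory, a main conjecture implies an integrality statement for the $p$-adic $L$-function, because the determinant of a matrix over a ring lies in that ring. In the non-commutative theory, the $p$-adic $L$-function is a class in the $K_1$-group of a ring of fractions. The Dieudonn\'e determinant represents such a class by a single element, but computing it involves division. It is therefore not clear that the class of an integral matrix has an integral representative. Nichifor and Palvannan \cite{NP} overcame this difficulty for a maximal order. The purpose of this paper is to give a simpler proof of their theorem.

We work in the setting of \cite{NP}. Let $p$ be an odd prime, and let $L/K$ be a finite Galois extension of totally real number fields with group $G$. Let $\chi:\Gal(\overline{\Q}/K)\to\mu_{p-1}\subset\Z_p^\times$ be a totally even or totally odd character, cutting out a field $K_\chi$. Write $K_\infty$ and $L_\infty$ for the cyclotomic $\Z_p$-extensions of $K$ and $L$, and put $\Gamma=\Gal(K_\infty/K)$. The standing assumption of \cite{NP}, expressed there by a disjointness condition and the accompanying field diagrams, is that restriction gives an isomorphism
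\begin{equation}\label{disjoint}
\Gal(L_\infty K_\chi/K)\cong G\times\Gamma\times\Gal(K_\chi/K).
\end{equation}
Fix a finite set $\Sigma$ of primes of $K$ that contains the primes above $p$ and $\infty$, the primes ramified in $LK_\chi/K$, and at least one finite prime $\nu_0\nmid p$. Let $K_\Sigma$ be the maximal extension of $K$ unramified outside $\Sigma$, and put $G_\Sigma=\Gal(K_\Sigma/K)$. Finally, let $\Lambda=\Z_p[[\Gamma]]\cong\Z_p[[x]]$, with fraction field $Q_\Lambda$.

\subsection{Integrality of the non-primitive $p$-adic $L$-function}\mbox{}

The main conjecture (Conjecture \ref{conj:main}) predicts a non-primitive $p$-adic $L$-function $\xi$ in $K_1(Q_\Lambda[G])$, whose image in a relative $K_0$-group is the class of a Selmer complex. Let $M_{\Lambda[G]}\supset\Lambda[G]$ be the maximal $\Lambda$-order of \cite{NP}; its definition is recalled in (\ref{maxorder}).

\begin{Theorem}\label{thm:main}
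Assume that $\chi\neq1$ and that Conjecture \ref{conj:main} holds. Then $\xi$ lies in the image of the natural map
\[
M_{\Lambda[G]}\cap Q_\Lambda[G]^\times\longrightarrow K_1(Q_\Lambda[G]).
\]
\end{Theorem}

This is \cite[Theorem 1]{NP} with one hypothesis removed. It is assumed there, in addition, that the non-primitive Iwasawa module $\X$ has a free resolution of length one over $\Lambda[G]$. Here $\X$ is the Pontryagin dual of the non-primitive Selmer group of $(\Q_p/\Z_p)(\chi)$ over $L_\infty$. We do not treat the other results of \cite{NP}, nor the question raised there of replacing $M_{\Lambda[G]}$ by $\Lambda[G]$.

\subsection{Earlier work and the method of proof}\mbox{}

The heart of the theorem is a statement about matrices over $R=O_D[[x]]$, where $O_D$ is the maximal order of a $p$-adic division algebra \cite[Proposition 2.13]{NP}. Nichifor and Palvannan first invert $p$. They use Venjakob's Weierstrass theory \cite{Ven} to show that $R[1/p]$ is a non-commutative principal ideal domain and to describe its units. They then apply Jacobson's theorem on diagonal reduction. The resulting representative might have a denominator, and they exclude this by proving the integrality of the reduced norm and computing the reduced norm of a Weierstrass factorization. Forr\'as \cite[Proposition 6.2]{For} extended the statement to skew power series rings, following the same outline. For further developments, see \cite{FM} and \cite{For2}.

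Our matrices have entries in $R$ throughout. After dividing the first column by its top entry, we remove the common power of a uniformizer $\pi$ from the remainders by means of the identity
\begin{equation}\label{conjugation}
\begin{pmatrix}\pi^m&0\\0&I\end{pmatrix}
\begin{pmatrix}a&b\\c\,\pi^m&E\end{pmatrix}
\begin{pmatrix}\pi^m&0\\0&I\end{pmatrix}^{-1}
=\begin{pmatrix}\pi^ma\pi^{-m}&\pi^mb\\c&E\end{pmatrix}.
\end{equation}
This move preserves both integrality and the class in $K_1$, and with it the Euclidean algorithm runs to completion (Proposition \ref{prop:det}). There is then no denominator to remove. The only input is Weierstrass division, whose proof takes a few lines and is included.

The arithmetic step is shorter as well. In \cite{NP}, the matrix comes from the resolution of $\X$, and its class has to be compared with that of the Selmer complex. For odd $\chi$, the comparison uses Greenberg's surjectivity theorem for global-to-local maps and the criterion \cite[Theorem 3]{NP} for the existence of the resolution. We take the matrix directly from the Selmer complex, by reducing it modulo the Jacobson radical (Proposition \ref{prop:twoterm}). No result of \cite{NP} is used.

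\begin{remark}
The point that appears to be new is the use of (\ref{conjugation}) in the Euclidean algorithm. Conjugation by such a diagonal matrix is itself familiar, for instance from Ribet's lemma \cite[Proposition 2.1]{Rib}. The method of Proposition \ref{prop:twoterm} is standard in the theory of Selmer complexes; compare \cite[Section 9.7]{Nek}. The absence of a hypothesis on resolutions has a precedent in \cite{For}, which treats smoothed $p$-adic $L$-functions using an Iwasawa module of Johnston and Nickel that always has a free resolution of length one.
\end{remark}

\section{The Dieudonn\'e determinant}\label{sec:det}

For a ring $B$, the group $K_1(B)$ is the abelianization of $\bigcup_n\GL_n(B)$. We write $[A]$ for the class of an invertible matrix $A$, and regard a unit of $B$ as a $1\times1$ matrix. Over a division ring, to compute the Dieudonn\'e determinant of $A$ is to find a unit with the same class as $A$. We need only three rules, which hold because $K_1(B)$ is abelian and elementary matrices have trivial class (see \cite[Chapter III, Section 1]{Wei}).
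\begin{enumerate}
\item[(K1)] Adding a left multiple of one row to another does not change the class. Neither does replacing two rows $(r_i,r_j)$ by $(r_j,-r_i)$, which amounts to three such operations.
\item[(K2)] Conjugation in $\GL_n(B)$ does not change the class.
\item[(K3)] A block triangular matrix with invertible diagonal blocks $A_1$, $A_2$ has class $[A_1][A_2]$.
\end{enumerate}

\subsection{The maximal $\Lambda$-order}\mbox{}

Let $D$ be a finite-dimensional division algebra over $\Q_p$. Its maximal order $O_D$ is the ring of a complete discrete valuation on $D$. If $\pi$ is a uniformizer, then $\pi O_D=O_D\pi$ is the maximal ideal, and $k=O_D/\pi O_D$ is a finite field. See \cite[Sections 12--14]{Rei}. Put
\[
R=O_D\otimes_{\Z_p}\Lambda\cong O_D[[x]],\qquad D_\Lambda=D\otimes_{\Q_p}Q_\Lambda=R\otimes_\Lambda Q_\Lambda.
\]
The variable $x$ is central, so $\pi R\pi^{-1}=R$ and $R/\pi R=k[[x]]$. The ring $D_\Lambda$ is a domain, being a central localization of the domain $R$. Since it has finite dimension over $Q_\Lambda$, it is a division ring.

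Now fix a Wedderburn decomposition $\Q_p[G]\cong\prod_iM_{m_i}(D_i)$ that carries $\Z_p[G]$ into $\prod_iM_{m_i}(O_{D_i})$. One obtains it by choosing a basis of a $G$-stable $O_{D_i}$-lattice in each simple $\Q_p[G]$-module. With $R_i=O_{D_i}\otimes_{\Z_p}\Lambda$, the order in Theorem \ref{thm:main} is
\begin{equation}\label{maxorder}
M_{\Lambda[G]}:=\prod_iM_{m_i}(R_i)\ \subset\ \prod_iM_{m_i}(D_{i,\Lambda})\cong Q_\Lambda[G].
\end{equation}
It contains $\Lambda[G]$ by construction. Its maximality plays no role in the proof.

\subsection{A Euclidean algorithm}\mbox{}

For $f\in R$, let $\ord(f)$ be the least $j$ such that the coefficient of $x^j$ in $f$ is a unit of $O_D$. If $f\in\pi R$, put $\ord(f)=\infty$. The following lemma is Weierstrass division, a special case of \cite[Theorem 3.1]{Ven}. The zero polynomial has degree $-\infty$.

\begin{lemma}\label{lem:division}
Let $a\in R$ with $\lambda=\ord(a)<\infty$. Every $f\in R$ can be written as $f=qa+r$, with $q\in R$ and $r\in O_D[x]$ of degree less than $\lambda$.
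\end{lemma}

\begin{proof}
In $k[[x]]$, the image of $a$ is a unit times $x^\lambda$, so the assertion holds modulo $\pi$. Starting from $f_0=f$, we can thus write successively $f_j=q_ja+r_j+\pi f_{j+1}$ with $q_j,f_{j+1}\in R$ and $\deg r_j<\lambda$. The sums $q=\sum_j\pi^jq_j$ and $r=\sum_j\pi^jr_j$ converge coefficientwise and have the required properties.
\end{proof}

\begin{proposition}\label{prop:det}
For every $A\in M_n(R)\cap\GL_n(D_\Lambda)$, there is a non-zero $f\in R$ such that $[A]=[f]$ in $K_1(D_\Lambda)$.
\end{proposition}

\begin{proof}
Call a class \emph{integral} if it has the form $[f]$ with $0\neq f\in R$. A product of integral classes is integral. We use induction on $n$, the case $n=1$ being trivial.

Let $\lambda(A)$ be the least value of $\ord$ on the entries of the first column of $A$. This column is non-zero, so $A=A'\diag(\pi^\mu,1,\dots,1)$ with $\mu\geq0$, $A'\in M_n(R)$ and $\lambda(A')<\infty$. Since $[\pi^\mu]$ is integral, we may assume that $\lambda=\lambda(A)$ is finite. For fixed $n$, we use a second induction on $\lambda$.

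\medskip
\noindent\underline{Step 1: Divide.}
By (K1), we may assume that the top left entry $a$ satisfies $\ord(a)=\lambda$. By Lemma \ref{lem:division}, after subtracting left $R$-multiples of the first row from the other rows, we may assume that
\[
A=\begin{pmatrix}a&b\\r&E\end{pmatrix},\qquad E\in M_{n-1}(R),
\]
where the entries of the column $r$ are polynomials of degree less than $\lambda$. If $r=0$, which is automatic when $\lambda=0$, then $E$ is invertible over $D_\Lambda$ and $[A]=[a][E]$ by (K3). This class is integral by the induction on $n$.

\medskip
\noindent\underline{Step 2: Conjugate.}
If $r\neq0$, let $m\geq0$ be the largest integer such that $c=r\pi^{-m}$ has entries in $R$. The entries of $c$ are polynomials of degree less than $\lambda$, and one of them has a unit coefficient. By (\ref{conjugation}) and (K2), the matrix $A$ has the same class as
\[
A''=\begin{pmatrix}\pi^ma\pi^{-m}&\pi^mb\\c&E\end{pmatrix}\in M_n(R)\cap\GL_n(D_\Lambda).
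\]
Since $\lambda(A'')<\lambda$, this class is integral by the induction on $\lambda$.
\end{proof}

\begin{example}
Row operations over $R$ cannot produce a zero in a column with entries $x$ and $\pi$, because the left ideal $Rx+R\pi$ is not principal. One conjugation removes the obstruction:
\[
\begin{pmatrix}x&b\\\pi&e\end{pmatrix}
\xrightarrow{\ \text{(K2)}\ }
\begin{pmatrix}x&\pi b\\1&e\end{pmatrix}
\xrightarrow{\ \text{(K1)}\ }
\begin{pmatrix}1&e\\0&xe-\pi b\end{pmatrix}.
\]
\end{example}

\section{The main conjecture and Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The non-commutative Iwasawa main conjecture}\mbox{}

The group $K_0(\Lambda[G],Q_\Lambda[G])$ is generated by classes $[P,\alpha,P']$, where $P$ and $P'$ are finitely generated projective left $\Lambda[G]$-modules and $\alpha:Q_\Lambda\otimes_\Lambda P\to Q_\Lambda\otimes_\Lambda P'$ is an isomorphism of $Q_\Lambda[G]$-modules. It sits in the localization exact sequence \cite[Theorem 15.5]{Swa}
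\begin{equation}\label{localization}
K_1(\Lambda[G])\longrightarrow K_1(Q_\Lambda[G])\xrightarrow{\ \partial\ }K_0(\Lambda[G],Q_\Lambda[G])\longrightarrow K_0(\Lambda[G]).
\end{equation}
Here $\partial[A]=[\Lambda[G]^n,A,\Lambda[G]^n]$, with matrices acting on row vectors, and the last map sends $[P,\alpha,P']$ to $[P]-[P']$.

A complex is \emph{perfect} if it is quasi-isomorphic to a bounded complex of finitely generated projective modules. A perfect complex of $\Lambda[G]$-modules with $\Lambda$-torsion cohomology has a class in $K_0(\Lambda[G],Q_\Lambda[G])$. The sign is normalized as in \cite{NP}: a complex of projective modules $P^1\xrightarrow{d}P^2$ in degrees $1$ and $2$ has class $[P^1,d,P^2]$.

The complex in the main conjecture is the Selmer complex $\mathrm{SC}(U,T,T^0)$ of Fukaya and Kato \cite[Section 4.1.2]{FK}. Let $\chi_p$ be the $p$-adic cyclotomic character. As in \cite[Section 3.2]{NP}, one takes $T=\Z_p(\chi^{-1}\chi_p)$, with $T^0=0$ for even $\chi$ and $T^0=T$ for odd $\chi$. To write the complex out, put
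\[
S=\begin{cases}
\{\nu\in\Sigma:\nu\nmid\infty\}&\text{if $\chi$ is totally even},\\
\{\nu\in\Sigma:\nu\nmid p\infty\}&\text{if $\chi$ is totally odd}.
\end{cases}
\]
In both cases $\nu_0\in S$. For a compact $G_\Sigma$-module $W$, use continuous cochains to define
\begin{equation}\label{cone}
C(W)=\Cone\Bigl(\RG(G_\Sigma,W)\longrightarrow\bigoplus_{\nu\in S}\RG(K_\nu,W)\Bigr)[-1].
\end{equation}
Let $\T=\Lambda[G]\otimes_{\Z_p}T$, on which $\sigma\in G_\Sigma$ acts by $y\otimes t\mapsto y\bar\sigma^{-1}\otimes\sigma t$, where $\bar\sigma$ is the image of $\sigma$ in $\Gal(L_\infty/K)=G\times\Gamma$. The Selmer complex is $C(\T)$.

On the analytic side, the non-primitive $p$-adic Artin $L$-functions of the twists of $\chi$ by the irreducible representations of $G$ form an element $\Phi$ of the center of $Q_\Lambda[G]$. It is denoted by $\Phi_\chi^{\Sigma_0}$ in \cite[Section 3.1]{NP}. The main conjecture, in the form assumed in \cite{NP}, reads as follows.

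\begin{conjecture}\label{conj:main}
Exactly one element $\xi\in K_1(Q_\Lambda[G])$ has reduced norm $\Phi$, and it satisfies
\begin{equation}\label{mainequality}
\partial(\xi)=[C(\T)]\qquad\text{in }K_0(\Lambda[G],Q_\Lambda[G]).
\end{equation}
\end{conjecture}

We use only (\ref{mainequality}), together with the fact, implicit in its statement, that the cohomology of $C(\T)$ is $\Lambda$-torsion. Neither the definition of $\Phi$ nor the uniqueness of $\xi$ will be needed.

\subsection{The Selmer complex has two terms}\mbox{}

Let $J$ be the Jacobson radical of $\Lambda[G]$. The ring $\Lambda[G]/J$ is finite and killed by $p$. We recall three general facts from Galois cohomology. In them, $\mathcal G$ denotes either $G_\Sigma$ or the absolute Galois group of $K_\nu$ for a finite prime $\nu$.
\begin{enumerate}
\item[(G1)] The complex $\RG(\mathcal G,\T)$ is perfect, and the natural map
\[
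(\Lambda[G]/J)\otimes^{\mathbf L}_{\Lambda[G]}\RG(\mathcal G,\T)\longrightarrow\RG(\mathcal G,\T/J\T)
\]
is a quasi-isomorphism \cite[Proposition 1.6.5]{FK}. This holds for any finitely generated projective $\Lambda[G]$-module $\T$ with a continuous linear action of $\mathcal G$.
\item[(G2)] Since $p$ is odd, $\mathcal G$ has $p$-cohomological dimension at most $2$ \cite[(7.1.8), (8.3.18)]{NSW}.
\item[(G3)] For a finite $G_\Sigma$-module $W$ killed by $p$, the cokernel of $H^2(G_\Sigma,W)\to\bigoplus_{\nu\in\Sigma}H^2(K_\nu,W)$ is dual to $H^0(G_\Sigma,\Hom(W,\mu_p))$. This is the end of the Poitou--Tate sequence \cite[(8.6.10)]{NSW}.
\end{enumerate}

\begin{proposition}\label{prop:twoterm}
If $\chi\neq1$, then $C(\T)$ is quasi-isomorphic to a complex $P^1\xrightarrow{d}P^2$ of finitely generated projective $\Lambda[G]$-modules in degrees $1$ and $2$.
\end{proposition}

\begin{proof}
By (G1), we can represent $C(\T)$ by a bounded complex $P^\bullet$ of finitely generated projective modules. The ring $\Lambda[G]$ is semiperfect, being finite over the complete local ring $\Lambda$. After splitting off contractible summands, we may therefore assume that $P^\bullet$ is minimal, that is, its differentials vanish modulo $J$. Put $W=\T/J\T$. By (G1) again,
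\[
P^i/JP^i\cong H^i(C(W)).
\]
By Nakayama's lemma, it suffices to show that these groups vanish for $i\neq1,2$. The long exact sequence of (\ref{cone}) and (G2) show that they vanish for $i<0$ and $i>3$, and that
\begin{align*}
H^0(C(W))&=\ker\Bigl(H^0(G_\Sigma,W)\to\bigoplus_{\nu\in S}H^0(K_\nu,W)\Bigr),\\
H^3(C(W))&=\coker\Bigl(H^2(G_\Sigma,W)\to\bigoplus_{\nu\in S}H^2(K_\nu,W)\Bigr).
\end{align*}
The first group is zero because $S$ is not empty. For the second, use (\ref{disjoint}) to choose $\sigma\in\Gal(K_\Sigma/L_\infty)$ with $\chi(\sigma)\neq1$. This element acts on $\Hom(W,\mu_p)$ as the scalar $\chi(\sigma)\in\mu_{p-1}$, which is not $1$ modulo $p$. Hence $H^0(G_\Sigma,\Hom(W,\mu_p))=0$, and the map in (G3) is surjective. Projecting to the primes in $S$ gives $H^3(C(W))=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\mbox{}

\begin{TheoremAgain}
Assume that $\chi\neq1$ and that Conjecture \ref{conj:main} holds. Then $\xi$ lies in the image of the natural map
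\[
M_{\Lambda[G]}\cap Q_\Lambda[G]^\times\longrightarrow K_1(Q_\Lambda[G]).
\]
\end{TheoremAgain}

\begin{proof}
By Proposition \ref{prop:twoterm} and (\ref{mainequality}), we have $\partial(\xi)=[P^1,d,P^2]$. The exactness of (\ref{localization}) gives $[P^1]=[P^2]$ in $K_0(\Lambda[G])$. So there is a finitely generated projective module $N$ such that $P^1\oplus N$ and $P^2\oplus N$ are free of the same rank. Let $A_1$ be the matrix of $d\oplus\mathrm{id}_N$ in some bases. It has entries in $\Lambda[G]$, it is invertible over $Q_\Lambda[G]$, and $\partial[A_1]=\partial(\xi)$. By (\ref{localization}) once more, $\xi=[A_1][A_2]$ for an invertible matrix $A_2$ over $\Lambda[G]$. Thus, for some $n\geq1$,
\[
\xi=[A],\qquad A=\diag(A_1,A_2)\in M_n(\Lambda[G])\cap\GL_n(Q_\Lambda[G]).
\]

The decomposition in (\ref{maxorder}) and Morita invariance give an isomorphism $K_1(Q_\Lambda[G])\cong\prod_iK_1(D_{i,\Lambda})$, under which an $n\times n$ matrix over $M_{m_i}(D_{i,\Lambda})$ is read as an $nm_i\times nm_i$ matrix over $D_{i,\Lambda}$. Since $\Lambda[G]\subset M_{\Lambda[G]}$, the $i$-th component of $A$ has entries in $R_i$. By Proposition \ref{prop:det}, its class is $[f_i]$ for some non-zero $f_i\in R_i$. The element
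\[
\bigl(\diag(f_i,1,\dots,1)\bigr)_i\in\prod_iM_{m_i}(R_i)=M_{\Lambda[G]}
\]
is invertible in $Q_\Lambda[G]$, and its class is $\xi$.
\end{proof}

\end{document}
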